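\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Std}{\mathrm{Std}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\begin{document}
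\title{Cycle classes on $\Mbar_{g,n}$ without a permutation basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $g\ge1$ and each large $k$, we show that the $k$-dimensional tautological classes in the homology of $\Mbar_{g,n}$ have no basis permuted by $S_n$, for all $n$ in an infinite arithmetic progression. In genus one and two we obtain entire homology groups with no such basis, including $H_{18}(\Mbar_{1,28},\Q)$ and $H_{24}(\Mbar_{2,26},\Q)$. The main tool is that the tautological ring is compatible with the decomposition theorem for $\Mbar_{g,n}\to\Mbar_g$. This lets us compute some of its character values by counting points, without knowing its relations.
\end{abstract}
\maketitle

\section{Introduction}

The moduli space $\Mbar_{g,n}$ of stable $n$-marked curves of genus $g$ is a smooth proper stack of dimension $3g-3+n$, on which $S_n$ acts by relabeling. Its boundary strata, decorated with $\kappa$ and $\psi$ classes, span the \emph{tautological groups} $R_k(\Mbar_{g,n})\subseteq H_{2k}(\Mbar_{g,n},\Q)$. For $g\le1$ these are all of the even homology, and the relations among the generators are known \cite{Keel,Pet14}. For general $g$ neither the relations nor the dimensions of the groups are known.

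A representation of a finite group is a \emph{permutation representation} if the group permutes one of its bases. Ramadas and Silversmith \cite{RS} asked the case $g=0$ of the following question.

\begin{question}\label{q:main}
Fix $g$. Is $R_k(\Mbar_{g,n})$ a permutation representation of $S_n$ for every $n$ and $k$?
\end{question}

All of the evidence in genus zero is positive. Permutation bases were found for divisors by Farkas and Gibney \cite{FG}, and for $k=2$ in \cite{RS}. Choi, Kiem and Lee \cite{CKL} treated $k=3$, as well as the sum of any two consecutive groups. The total homology is a permutation representation by work of Castravet and Tevelev \cite{CT}. The answer for $g=0$ is expected to be yes \cite[\S2]{CK}. The characters of the homology have been computed in genus one by Getzler \cite{Get} and in genus two by Kiem \cite{Kiem}, but we know of no earlier result on Question \ref{q:main} in positive genus.

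We show that the answer is no in every positive genus. Below, $R^k$ denotes the tautological group of codimension $k$.

\medskip

\noindent\textbf{Theorem \ref{thm:weak}.} \textit{Let $g\ge1$. For every sufficiently large $k$, there is an infinite arithmetic progression of integers $n$ for which neither $R_k(\Mbar_{g,n})$ nor $R^k(\Mbar_{g,n})$ is a permutation representation of $S_n$. For every sufficiently large $n$, this happens for some $k$.}

\medskip

\subsection{Counting points in the tautological ring and the proof of Theorem \ref{thm:weak}}
We deduce Theorem \ref{thm:weak} from a more precise statement.

\medskip

\noindent\textbf{Theorem \ref{thm:strong}.} \textit{Let $n\ge k+2$.
\begin{enumerate}
\item If $k\ge9$ and $n-k$ has no prime factor $\le2k$, then $H_{2k}(\Mbar_{1,n},\Q)$ is not a permutation representation.
\item For each $g\ge2$ there is an integer $k_0(g)$ with the following property. If $k\ge k_0(g)$ and $n-k+g+1$ has no prime factor $\le k+2g$, then neither $R_k(\Mbar_{g,n})$ nor $R^k(\Mbar_{g,n})$ is a permutation representation.
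\item One may take $k_0(2)=12$. If $12\le k\le21$ and $n-k+3$ has no prime factor $\le k+4$, then $H_{2k}(\Mbar_{2,n},\Q)$ is not a permutation representation.
\end{enumerate}}

\medskip

The obstruction comes from a long cycle. Write $n=r+N$ with $N$ prime to $r!$, and let $\sigma$ permute the last $N$ labels cyclically. If $\chi$ is a permutation character of $S_n$, then $\tau\mapsto\chi(\sigma\tau)$ is a permutation character of $S_r$. For $g\ge2$ we show that the sign representation occurs in this class function with negative multiplicity. The relevant multiplicities are the coefficients of a polynomial $\Phi_r(t)$, and
\[
\Phi_r(t)=\frac{r^{g-1}}{(g-1)!\,(g+1)!}\,(t^2-1)(t^2-2)\cdots(t^2-g+1)+O(r^{g-2}).
\]
For $g=1$ the multiplicities we compute are nonnegative, but no $S_r$-set realizes them.

The main difficulty is to evaluate a character of a group whose dimension is unknown. Counting points of $\Mbar_{g,n}$ over finite fields sees all of the cohomology at once. We prove (Theorem \ref{thm:count}) that identities and estimates between point counts pass to the tautological ring, provided that they hold in every fiber over $\Mbar_g$. The reason is that tautological correspondences realize all endomorphisms of the multiplicity spaces in the decomposition theorem (Proposition \ref{prop:surj}).

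The closest earlier results are those of Petersen, Tavakol and Yin \cite{PTY}, who decomposed the tautological rings of powers of the universal smooth curve according to symplectic local systems, and of Petersen \cite{Pet16}, who treated genus two curves of compact type. Our use of modules over an $\Ext$-algebra follows Chriss and Ginzburg \cite[\S8.6]{CG}. Equivariant point counts are used as in \cite{Ber}. We also depend on a bound of Faber and Pandharipande \cite{FP} for the representations that occur in the tautological ring.

Proposition \ref{prop:surj} has another consequence, a partial substitute for the hard Lefschetz theorem.

\medskip

\noindent\textbf{Corollary \ref{cor:lef}.} \textit{If $g\ge2$ and $2k\ge n+6g-7$, then multiplication by an ample class maps $R^k(\Mbar_{g,n})$ onto $R^{k+1}(\Mbar_{g,n})$.}

\medskip

\subsection{Examples, and what is left of Question \ref{q:main}}
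\begin{itemize}
\item Our smallest example in genus one is $H_{18}(\Mbar_{1,28},\Q)$.
\item Our smallest example in genus two is $H_{24}(\Mbar_{2,26},\Q)$. On the classes that are alternating in nine of the marked points, a cyclic permutation of the other seventeen has trace $-1$.
\item Our obstruction comes from cycles in the dual graph of a stable curve. It vanishes in genus zero, and we prove nothing about that case.
\item For $g\ge3$ our result concerns tautological homology only. We do not treat the full homology or the Chow groups, and we do not make $k_0(g)$ explicit.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:setup} fixes notation, quotes the results we need, and states the theorems. Section \ref{sec:count} proves Theorem \ref{thm:count}, and Section \ref{sec:main} proves Theorem \ref{thm:strong}. Each begins with an outline. Section \ref{sec:questions} poses two questions.

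\section{Background and notation}\label{sec:setup}

\begin{Def}
Let $\Gamma$ be a stable graph, with legs labeled by any finite set. Put
\[
\Mbar_\Gamma=\prod_v\Mbar_{g(v),\val(v)},\qquad R^*(\Mbar_\Gamma)=\bigotimes_vR^*(\Mbar_{g(v),\val(v)}),
\]
and let $\M_\Gamma$ be the interior of $\Mbar_\Gamma$. An \emph{elementary map} $\Mbar_\Gamma\to\Mbar_{\Gamma'}$ is a composition of maps induced by contracting an edge, by deleting a leg and stabilizing, or by an isomorphism of graphs that may relabel the legs.

A \emph{space} of genus $g$ is a finite disjoint union of stacks $\Mbar_\Gamma$ with $\Gamma$ of genus $g$. A \emph{symmetry} of a space is an automorphism induced by an automorphism of the corresponding disjoint union of graphs, again allowing legs to be relabeled.
\end{Def}

Pullback and pushforward along elementary maps preserve tautological classes \cite[Appendix A]{GP}.

The \emph{length} of a representation of $S_n$ is the largest number of rows of a partition indexing one of its irreducible summands. Length does not increase under restriction to $S_{n-1}$, and it is additive under induction products. We write $V^\sgn$ for the sign-isotypic part of $V$, and $\Std$ for the standard representation.

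\begin{thm}[{\cite[\S4]{FP}}]\label{thm:FP}
The representation $R^*(\Mbar_{g,n})$ of $S_n$ has length at most $(2g-1+n)/2$.
\end{thm}

In particular, if $S_j$ permutes the last $j$ labels, then
\begin{equation}\label{eq:nosign}
R^*(\Mbar_{h,m+j})^\sgn=0\qquad\text{for }j\ge2h+m.
\end{equation}

\begin{thm}[\cite{Keel,Get,Pet14,Pet16}]\label{thm:low}
All cohomology of $\Mbar_{0,n}$ is tautological. All even cohomology of $\Mbar_{1,n}$ is tautological, and its odd cohomology vanishes for $n\le10$. All even cohomology of $\Mbar_{2,n}$ is tautological for $n\le19$.
\end{thm}

Spaces are smooth and proper over $\Z$. Their cohomology, its tautological subring, and the action of elementary maps may therefore be computed $\ell$-adically in any characteristic. We fix an odd characteristic, let $\F_q$ range over its finite fields, and write $\Fr$ for Frobenius. In estimates of point counts, implied constants are independent of $q$ and of the curve.

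\begin{Def}
Let $g\ge2$. An \emph{expression} is a formal finite sum
\[
\xi=\sum_ic_i\,\LL^{e_i}[X_i,\alpha_i],
\]
where $c_i\in\Q$, $e_i\in\Z$, and $\alpha_i$ is a symmetry of an equidimensional space $X_i$ of genus $g$. Each $X_i$ has a representable projective map to $\Mbar_g$. For $C\in\Mbar_g(\F_q)$, put
\[
\xi(C)=\sum_ic_i\,q^{e_i}\,\#\{\text{fixed points of $\alpha_i\Fr$ in the fiber of $X_i$ over $C$}\}.
\]
We also attach to $\xi$ the Laurent polynomial
\[
T^*(\xi)=\sum_ic_i\,t^{e_i}\sum_j\tr\bigl(\alpha_i\mid R^j(X_i)\bigr)\,t^j.
\]
Define $T_*(\xi)$ and $T^H(\xi)$ by the same formula, with $R^j$ replaced by $R_j$ and by $H^{2j}$ respectively. If $S_r$ acts on $X$ by symmetries commuting with $\alpha$, we write $[X,\alpha]^\sgn=\frac1{r!}\sum_{\tau\in S_r}\sgn(\tau)[X,\alpha\tau]$.
\end{Def}

\begin{thm}\label{thm:count}
Let $g\ge2$, let $\xi$ be an expression, and let $D\in\R$. Suppose that
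\[
\xi(C)=O\bigl(q^{D-(3g-3)+\delta(C)}\bigr),
\]
where $\delta(C)$ is the number of nodes of $C$. Then $T^*(\xi)$, $T_*(\xi)$ and $T^H(\xi)$ have degree at most $D$.
\end{thm}

Letting $D\to-\infty$, we see that these polynomials depend only on the function $C\mapsto\xi(C)$. We will apply $T^*$, $T_*$ and $T^H$ directly to such functions.

\begin{thm}\label{thm:strong}
Let $n\ge k+2$.
\begin{enumerate}
\item If $k\ge9$ and $n-k$ has no prime factor $\le2k$, then $H_{2k}(\Mbar_{1,n},\Q)$ is not a permutation representation.
\item For each $g\ge2$ there is an integer $k_0(g)$ with the following property. If $k\ge k_0(g)$ and $n-k+g+1$ has no prime factor $\le k+2g$, then neither $R_k(\Mbar_{g,n})$ nor $R^k(\Mbar_{g,n})$ is a permutation representation.
\item One may take $k_0(2)=12$. If $12\le k\le21$ and $n-k+3$ has no prime factor $\le k+4$, then $H_{2k}(\Mbar_{2,n},\Q)$ is not a permutation representation.
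\end{enumerate}
\end{thm}

For fixed $k$, the conditions on $n$ hold along an arithmetic progression. For fixed large $n$, choose a prime $N$ between $2n/3$ and $3n/4$, and take $k=n-N$ if $g=1$ and $k=n-N+g+1$ otherwise. Using Theorem \ref{thm:low} and Poincar\'e duality when $g=1$, we obtain:

\begin{thm}\label{thm:weak}
Let $g\ge1$. For every sufficiently large $k$, there is an infinite arithmetic progression of integers $n$ for which neither $R_k(\Mbar_{g,n})$ nor $R^k(\Mbar_{g,n})$ is a permutation representation of $S_n$. For every sufficiently large $n$, this happens for some $k$.
\end{thm}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

\subsection{Outline of proof}
Let $g\ge2$ and $B=\Mbar_g$. For a stable graph $G$ without legs, let $B_G=[\M_G/\Aut(G)]$ be the corresponding locally closed stratum. For a space $f:X\to B$, put $K_X=Rf_*\Ql$. We use the theory of weights and the decomposition theorem \cite[\S5]{BBD}, which apply to the stack $B$ by \cite{Sun}. The complex $K_X$ is pure of weight zero, so its perverse cohomology $\pH^j(K_X)$ is pure of weight $j$. Over $\overline{\F}_q$ we have
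\begin{equation}\label{eq:decomp}
K_X\cong\bigoplus_{P,\,j}P[-j]\otimes U_P^j(X),
\end{equation}
where $P$ runs over simple perverse sheaves. Put $U_P(X)=\bigoplus_jU_P^j(X)$.

Pullback and pushforward along an elementary map, and multiplication by a tautological class, are induced by morphisms between shifts of the complexes $K_X$. Let $A(X)\subseteq\Ext^*(K_X,K_X)$ be the graded algebra spanned by all compositions of these morphisms, through arbitrary intermediate spaces. It contains the symmetries of $X$ and the projections to its components. With $\Ql$ coefficients, $R^*(X)$ and $H^{\mathrm{even}}(X)$ are $A(X)$-submodules of $H^*(X)$. The algebra acts on perverse cohomology, hence on each $U_P(X)$.

\begin{prop}\label{prop:surj}
The map $A(X)\to\prod_P\End(U_P(X))$ is surjective.
\end{prop}

We prove this one stratum at a time. Over $B_G$, we cover $X$ by a space $Y$ with smooth fibers. Lemma \ref{lem:weights} uses weights to pass from $X$ to $Y$, and Lemma \ref{lem:invariants} treats $Y$ by invariant theory. It follows from Proposition \ref{prop:surj} that $R^*(X)$ is built out of whole copies of the spaces $U_P(X)$. We do not know how many copies occur. But a sheaf $P$ that cancels from a point count must then cancel from the tautological ring as well.

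\subsection{Proof of Proposition \ref{prop:surj}}
Let $\Lambda$ be a stable graph that stabilizes to $G$ when its legs are deleted. It is obtained from $G$ by attaching legs and genus zero trees to vertices, and by inserting genus zero trees into edges. The map $\Mbar_\Lambda\to\Mbar_G$ is a product of forgetful maps $\Mbar_{h,m+j}\to\Mbar_{h,m}$, composed with the projection away from some genus zero factors. Over $\M_G$ it is smooth and proper, and its boundary is a relative normal crossings divisor.

The preimage of $B_G$ in $X$ is stratified by finite \'etale quotients of stacks $\M_\Lambda$. Hence the cohomology sheaves of $K_X$ are lisse along $B_G$. Every $P$ in \eqref{eq:decomp} is therefore the intersection complex of an irreducible local system $L_P$ on some $B_G$. We then say that $P$ \emph{belongs to} $G$, and we write $d_P=\dim B_G$.

Fix $G$, put $d=\dim B_G$, and choose a geometric point $x$ of $B_G$ defined over a finite field. Let $Y$ be the disjoint union of the $\Mbar_\Lambda$, over all degenerations $\Lambda$ of the graphs of $X$ that stabilize to $G$. Let $\nu:Y\to X$ be the gluing map. The fiber $Y_x$ is smooth and projective, and it surjects onto $X_x$.

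\begin{lem}\label{lem:weights}
If $P$ belongs to $G$, then $\nu^*:U_P(X)\to U_P(Y)$ is injective and $\nu_*:U_P(Y)\to U_P(X)$ is surjective.
\end{lem}

\begin{proof}
The perverse sheaves in \eqref{eq:decomp} have stalks at $x$ in degrees $\le-d$. Only those belonging to $G$ reach degree $-d$. So there is a functorial identification
\[
H^{j-d}\bigl({}^{\mathfrak p}\tau_{\le j}K_X\bigr)_x=H^{-d}\bigl(\pH^j(K_X)\bigr)_x=\bigoplus_{P\text{ belongs to }G}L_{P,x}\otimes U_P^j(X),
\]
and this vector space is pure of weight $j-d$. By \eqref{eq:decomp}, it injects into $H^{j-d}(X_x)$. Cohomological descent for the proper surjection $Y_x\to X_x$ shows that the kernel of $H^{j-d}(X_x)\to H^{j-d}(Y_x)$ has weights less than $j-d$. This proves the first claim. The second is Verdier dual to it.
\end{proof}

\begin{lem}\label{lem:FM}
Let $F$ be the fiber of $\Mbar_{h,m+j}\to\Mbar_{h,m}$ over a smooth marked curve $C$. Every class in $H^*(F)$ invariant under the geometric fundamental group of $\M_{h,m}$ is the restriction of a tautological class.
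\end{lem}

\begin{proof}
Each open stratum $S$ of $F$ is an open subset of the product of some $C^i$ with an affine space. The lowest weight part of $H^*(S)$ is the image of the cohomology of any smooth compactification, so it is pulled back from $H^*(C^j)$. The kernel of $H^*(\overline S)\to H^*(S)$ is spanned by pushforwards from smaller closed strata. By induction on $\dim S$, the map
\[
\bigoplus_SH^*(C^j)\longrightarrow H^*(F),\qquad(\gamma_S)\longmapsto\sum_S\gamma_S\cdot[\overline S]
\]
is surjective. It is equivariant for monodromy.

The monodromy group of $H^1(C)$ is Zariski dense in $\mathrm{Sp}_{2h}$ \cite[Chapter 10]{KS}. So the source is semisimple, and the map is surjective on invariants. By the first fundamental theorem of invariant theory, the invariant subring of $H^*(C^j)$ is generated by diagonals and by the point classes of the factors. On $F$, a diagonal pulls back to a sum of boundary divisors. A point class is a multiple of a $\psi$ class pulled back from $\Mbar_{h,m+1}$.
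\end{proof}

\begin{lem}\label{lem:invariants}
The algebra $A(Y)$ surjects onto $\prod_{P\text{ belongs to }G}\End(U_P(Y))$.
\end{lem}

\begin{proof}
The image of $Y$ lies in $\overline{B_G}$. The product is therefore the endomorphism algebra of the local system on $B_G$ with stalk $H^*(Y_x)$.

The map $\M_G\to B_G$ is an $\Aut(G)$-torsor. So this algebra is spanned by homomorphisms $H^*(F_1)\to H^*(F_2)$ of local systems on $\M_G$. Here $F_i$ is the fiber of $\Mbar_{\Lambda_i}\to\Mbar_G$, for a component $\Mbar_{\Lambda_i}$ of $Y$ and an identification of the stabilization of $\Lambda_i$ with $G$. Such a homomorphism is the correspondence given by an invariant class $\gamma\in H^*(F_1\times F_2)$.

Give $\Lambda_1$ and $\Lambda_2$ disjoint sets of labels. Form $\Lambda_3$ from $G$ by making the attachments and insertions of both, one after the other along each edge. Deleting legs gives elementary maps $\varphi_i:\Mbar_{\Lambda_3}\to\Mbar_{\Lambda_i}$ over $\Mbar_G$. The induced map of fibers $F_3\to F_1\times F_2$ is birational. By Lemma \ref{lem:FM} at each vertex of $G$, the pullback of $\gamma$ to $F_3$ is the restriction of a tautological class $\tilde\gamma$. By the projection formula, the element $\varphi_{2*}\circ\tilde\gamma\circ\varphi_1^*$ of $A(Y)$ induces the given homomorphism.
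\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surj}]
By Lemmas \ref{lem:weights} and \ref{lem:invariants}, the subspace $\nu_*A(Y)\nu^*$ of $A(X)$ surjects onto the product of those factors $\End(U_P(X))$ for which $P$ belongs to $G$. Its elements factor through $K_Y$, so they act by zero on $U_P(X)$ unless $P$ is supported in $\overline{B_G}$. Surjectivity follows by induction on $\dim B_G$.
\end{proof}

\subsection{From sheaves to point counts}
Filter $H^*(X)=\bigoplus_{P,i}H^i(B,P)\otimes U_P(X)$ by the sums over $i\ge i_0$. There are no negative $\Ext$ groups between perverse sheaves. So this is a filtration by $A(X)$-submodules, and its quotients are sums of shifts of the $U_P(X)$. By Proposition \ref{prop:surj}, the nonzero $U_P(X)$ are simple and pairwise nonisomorphic.

Let $m_{P,i}$ be the multiplicity in a graded composition series of $R^*(X)$ of the shift of $U_P(X)$ that places $U^j_P(X)$ in degree $i+j$. Then $m_{P,i}\le\dim H^i(B,P)$, so
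\begin{equation}\label{eq:range}
m_{P,i}=0\qquad\text{unless}\qquad|i|\le d_P.
\end{equation}
Put $m_P(t)=\sum_im_{P,i}t^{i/2}$. For any $a\in A(X)$ of degree zero,
\begin{equation}\label{eq:trace}
\sum_j\tr\bigl(a\mid R^j(X)\bigr)t^j=\sum_Pm_P(t)\sum_j\tr\bigl(a\mid U_P^j(X)\bigr)t^{j/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Write $\xi=\sum_ic_i\LL^{e_i}[X_i,\alpha_i]$ and take $X=\bigsqcup_iX_i$. Let $K_i^\lambda$ be the summand of $K_{X_i}$ on which $\alpha_i$ acts by the root of unity $\lambda$. In the Grothendieck group of mixed complexes on $B$ over the prime field, tensored with $\Ql$, write
\begin{equation}\label{eq:class}
\sum_{i,\lambda}c_i\lambda\,[K_i^\lambda(-e_i)]=\sum_{\mathcal P}n_{\mathcal P}[\mathcal P],
\end{equation}
with each $\mathcal P$ a simple perverse sheaf. The Frobenius trace function of this class is $C\mapsto\xi(C)$.

Each $\mathcal P$ is pure. Geometrically it is a sum of sheaves $P$ belonging to a single stratum, whose dimension we call $d_{\mathcal P}$. Let $m_{\mathcal P}(t)$ be the corresponding sum of the $m_P(t)$. Since $\pH^j(K_i^\lambda(-e_i))$ has weight $j+2e_i$, equation \eqref{eq:trace} gives
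\begin{equation}\label{eq:T}
T^*(\xi)=\sum_{\mathcal P}n_{\mathcal P}\,(-1)^{\wt\mathcal P}\,t^{\wt\mathcal P/2}\,m_{\mathcal P}(t).
\end{equation}

We claim that $\wt\mathcal P+d_{\mathcal P}\le2D$ whenever $n_{\mathcal P}\ne0$. Let $M$ be the largest value of $\wt\mathcal P+d_{\mathcal P}$ that occurs, and let it be attained on a stratum $B_G$ of dimension $d$. Restrict \eqref{eq:class} to $B_G$ and take the part of weight $M-2d$.

A sheaf $\mathcal P'$ with larger support has stalks in degrees less than $-d$. Their weights are less than $\wt\mathcal P'-d$, which is less than $M-2d$. So only sheaves belonging to $G$ contribute, and we get a nontrivial combination of distinct irreducible lisse sheaves. Its trace function is nonzero by Chebotarev's theorem, which applies because $B_G$ is the quotient of a smooth variety by a connected group.

Thus at some $C\in B_G(\F_q)$, a Frobenius eigenvalue of absolute value $q^{M/2-d}$ has nonzero coefficient. By hypothesis, the value of $\xi$ at $C$ over $\F_{q^s}$ is $O(q^{s(D-d)})$ as $s\to\infty$. Hence $M\le2D$, as claimed.

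Now \eqref{eq:range} and \eqref{eq:T} give $\deg T^*(\xi)\le D$. The same argument for the submodule $H^{\mathrm{even}}(X)$ gives $\deg T^H(\xi)\le D$.

Finally, let $\xi^\vee=\sum_ic_i\LL^{-e_i-\dim X_i}[X_i,\alpha_i^{-1}]$. Its class is the Verdier dual of \eqref{eq:class}, so its constituents satisfy $\wt\mathcal P-d_{\mathcal P}\ge-2D$. By \eqref{eq:range} and \eqref{eq:T}, all exponents in $T^*(\xi^\vee)$ are at least $-D$. We conclude because $T_*(\xi)(t)=T^*(\xi^\vee)(t^{-1})$.
\end{proof}

\begin{cor}\label{cor:lef}
If $g\ge2$ and $2k\ge n+6g-7$, then multiplication by an ample class maps $R^k(\Mbar_{g,n})$ onto $R^{k+1}(\Mbar_{g,n})$.
\end{cor}

\begin{proof}
Let $X=\Mbar_{g,n}$, and choose a characteristic in which the class remains ample. Divisor classes are tautological \cite{AC}, so the class lies in $A(X)$. By the relative hard Lefschetz theorem, it maps $U_P^j(X)$ onto $U_P^{j+2}(X)$ for $j\ge\dim X-1$. By \eqref{eq:range}, a composition factor of $R^*(X)$ contributes to $R^k(X)$ a space $U_P^j(X)$ with $j\ge2k-(3g-3)\ge\dim X-1$.
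\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:main}

\subsection{Outline of proof}
Throughout, $g\ge1$ and $n=r+N$ with $r,N>1$. The group $S_r$ permutes the first $r$ labels, and $\sigma$ is an $N$-cycle on the others. Let $p$ be the smallest prime factor of $N$. We assume that
\begin{equation}\label{eq:rough}
p>r+3g-3.
\end{equation}
For a representation $V$ of $S_n$, let $V^{[\sigma]}$ be the class function $\tau\mapsto\tr(\sigma\tau\mid V)$ on $S_r$.

Lemmas \ref{lem:test} and \ref{lem:hooks} restrict $V^{[\sigma]}$ when $V$ is a permutation representation. Lemma \ref{lem:cycle} counts the fixed points of $\sigma\tau\Fr$. The count has one main term, an error term, and several terms that involve only representations of small length. We evaluate the main term for $g\ge2$ in Proposition \ref{prop:asymptotic}, and for $g=1$ in Proposition \ref{prop:genusone}.

\subsection{Two tests for permutation representations}

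\begin{lem}\label{lem:test}
If $V$ is a permutation representation of $S_n$, then $V^{[\sigma]}$ is a permutation character of $S_r$. In particular, $\sigma$ has nonnegative trace on the sign-isotypic part of $V$ for $S_r$.
\end{lem}

\begin{proof}
The elements $\sigma$ and $\tau\in S_r$ commute and have coprime orders. So a basis vector is fixed by $\sigma\tau$ exactly when it is fixed by both. Thus $V^{[\sigma]}$ is the character of the $S_r$-set of basis vectors fixed by $\sigma$.
\end{proof}

\begin{lem}\label{lem:hooks}
Let $r\ge9$. No permutation representation of $S_r$ has the same multiplicities as $\bigoplus_{i\text{ odd}}\bigwedge^i\Std$ at all irreducibles of length greater than $(r+3)/2$.
\end{lem}

\begin{proof}
Suppose that $W$ is such a representation. The hypothesis covers all lengths $\ge r-2$, and all lengths $\ge r-3$ if $r$ is even. We have $\bigwedge^i\Std\otimes\sgn=\bigwedge^{r-1-i}\Std$. So among irreducibles whose first row is that long, $W\otimes\sgn$ contains exactly the $\bigwedge^b\Std$ with $b\equiv r\pmod2$, each once.

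Let $\Q[S_r/H]$ be a transitive summand of $W$, and let $m_b$ be the multiplicity of $\bigwedge^b\Std$ in $\Q[S_r/H]\otimes\sgn$. Call a subgroup \emph{even} if it lies in $A_r$. Let $c_s$ be the number of $H$-orbits of $s$-tuples of distinct points with even stabilizer. This is the inner product of $\Q[S_r/H]\otimes\sgn$ with the permutation representation on such tuples. The latter contains only irreducibles with first row of size $\ge r-s$, and contains $\bigwedge^b\Std$ with multiplicity $\binom sb$. Hence
\[
c_s=\sum_b\binom sbm_b\qquad\text{for $s\le2$, and for $s=3$ if $r$ is even.}
\]

\medskip
\noindent\textbf{Case I: $r$ is odd.} Choose the summand with $m_1=1$. Then $(c_0,c_1,c_2)=(0,1,2)$. Let $\Omega$ be the orbit of points with even stabilizer. Since $H$ is not even, $H\cap A_r$ splits $\Omega$ into two orbits of equal size. So $|\Omega|\ge2$ and the complement $\Omega^c$ is nonempty. Pairs in $\Omega\times\Omega$, $\Omega\times\Omega^c$ and $\Omega^c\times\Omega$ all have even stabilizer. This gives $c_2\ge3$, a contradiction.

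\medskip
If $r$ is even, choose the summand with $m_2=1$.

\medskip
\noindent\textbf{Case II: $r$ is even and $m_0=1$.} Then $H$ is even and transitive. It has two orbits on ordered pairs, and $m_0+m_1=1$ orbit on unordered pairs. An orbit on ordered pairs is therefore a vertex-transitive tournament. Its out-degrees equal $(r-1)/2$, which is not an integer.

\medskip
\noindent\textbf{Case III: $r$ is even and $m_0=0$.} Then $(c_0,c_1,c_2,c_3)=(0,0,1,3)$. The pairs with even stabilizer are the edges of a graph, and $H$ is transitive on its directed edges. Let $xy$ be an edge, and let $d$ be the common degree of $x$ and $y$. The group $H_x$ is not even, so $H_x\cap A_r$ has two orbits of size $d/2$ on the neighbors of $x$. In particular some triple spans at least two edges.

If some triple spans exactly one edge, then the ordered triples of this kind form at least three orbits. The same holds for exactly two edges. Since $c_3=3$, all triples containing an edge span the same number of edges. If this number is three, then $d=r-1$ is odd, a contradiction.

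If it is two, then every other point is adjacent to exactly one of $x$ and $y$, so $r=2d$. Moreover $c_3=3$ forces the even group $H_{x,y}$ to be transitive on the other $d-1$ neighbors of $x$. So $d-1\le d/2$ and $r\le4$, a contradiction.
\end{proof}

\subsection{Fixed points of a long cycle}
Let $\tau\in S_r$. A fixed point of $\tau\Fr$ on $\Mbar_{g,r}$ is a stable marked curve $C$ over $\F_q$ whose marked points are permuted by Frobenius. We attach to it the following numbers:
\begin{itemize}
\item $m(C)$ is the number of marked points defined over $\F_q$;
\item $c(C)$ is the number of geometric components defined over $\F_q$;
\item $s^+(C)$ and $s^-(C)$ are the numbers of $\F_q$-rational nodes whose branches are respectively fixed and exchanged by Frobenius;
\item $w(C)$ is the trace of Frobenius on $H_1$ of the dual graph;
\item $f_N(C)$ is the number of fixed points of $\sigma\tau\Fr$ in the fiber of $\Mbar_{g,r+N}\to\Mbar_{g,r}$ over $C$.
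\end{itemize}
The Lefschetz formula on the dual graph reads
\begin{equation}\label{eq:euler}
c=1-w+s^+-s^-.
\end{equation}

Call a function \emph{short} if it is a $\Q[q]$-linear combination of $1$, $\#C(\F_q)$, $m$, $s^+$ and $s^-$, with coefficients independent of $\tau$. The functions $1$, $\#C(\F_q)$, $m$ and $2s^+$ count fixed points of $\tau\Fr$ in the fibers over $\Mbar_{g,r}$ of the four spaces
\begin{equation}\label{eq:short}
\begin{gathered}
\Mbar_{g,r},\qquad\Mbar_{g,r+1},\qquad\Mbar_{g,r}\times\{1,\dots,r\},\\
\Mbar_{g-1,r+2}\ \sqcup\bigsqcup_{h,\ I\subseteq\{1,\dots,r\}}\Mbar_{h,|I|+1}\times\Mbar_{g-h,r-|I|+1}.
\end{gathered}
\end{equation}
The last space parametrizes a curve, a node, and an ordering of the branches at the node. Composing $\tau\Fr$ with the symmetry that reverses the ordering gives $2s^-$. By Theorem \ref{thm:FP},
\begin{equation}\label{eq:length}
\text{$R^*(X)$ has length $\le(r+2g+1)/2$ for each space $X$ in \eqref{eq:short},}
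\end{equation}
as a representation of $S_r$.

\begin{lem}\label{lem:cycle}
We have $f_N=-q^Nw+\eta+(\text{a short function})$. Here $\eta(C)=O(q^{N-p/2})$, and $\eta(C)$ depends only on $q$, on $w(C)$, and on the action of Frobenius on $H^1(C)$.
\end{lem}

\begin{proof}
The fiber maps to $C^N$. A fixed point lies over a tuple determined by one point $y\in C(\F_{q^N})$. Let $d$, a divisor of $N$, be the degree of $y$.

If $d=1$, the preimage of the tuple is $\Mbar_{0,N+1}$ or $\Mbar_{0,N+2}$. Its number of fixed points is a polynomial in $q$. This polynomial depends only on whether $y$ is a smooth unmarked point, a marked point, or a node of one of the two kinds. So these points contribute a short function.

If $d>1$, then $d\ge p$. By \eqref{eq:rough}, $d$ exceeds both the number of nodes and the number of marked points, so $y$ is smooth and unmarked. The preimage of the tuple is a point if $d=N$, and a product of $d$ copies of $\Mbar_{0,N/d+1}$ otherwise. In the second case its number of fixed points is a polynomial in $q$ of degree $N-2d$, independent of $y$. By M\"obius inversion, the points with $d>1$ contribute
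\[
\sum_{e\mid N}u_e(q)\,\#C(\F_{q^e}),
\]
where the $u_e$ are polynomials with $u_N=1$ and $\deg u_e\le N-2e$ for $e<N$.

The term $e=1$ is short. The curve has fewer than $p$ components, so a component defined over $\F_{q^e}$ is defined over $\F_q$. Thus $\#C(\F_{q^e})=1-a_e+q^ec$, where $a_e=\tr(\Fr^e\mid H^1(C))=O(q^{e/2})$. Substituting \eqref{eq:euler} proves the lemma with
\[
\eta=-a_N-\sum_{e\mid N,\ 1<e<N}u_e(q)\,(a_e+q^ew).\qedhere
\]
\end{proof}

To evaluate the main term, we expand $w$ in closed strata. Let $\alpha$ be an automorphism of a connected graph $\Gamma$. Put
\[
\beta(\Gamma,\alpha)=\sum_J(-1)^{|J/\alpha|}\tr\bigl(\alpha\mid H_1(\Gamma/J)\bigr)=-\sum_J(-1)^{|J/\alpha|}\tr\bigl(\alpha\mid H_1(J)\bigr).
\]
Here $J$ runs over the $\alpha$-invariant sets of edges, $|J/\alpha|$ is the number of orbits in $J$, and $\Gamma/J$ is the contraction. This is an equivariant relative of Crapo's beta invariant. By M\"obius inversion,
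\begin{equation}\label{eq:beta}
\tr\bigl(\alpha\mid H_1(\Gamma)\bigr)=\sum_J\beta(\Gamma/J,\alpha).
\end{equation}

Call a connected graph a \emph{block} if it contains a cycle and cannot be disconnected by removing a point. Then $\beta(\Gamma,\alpha)=0$ unless $\Gamma$ is a block. Indeed, $H_1(J)$ is the direct sum of the groups $H_1(J\cap b)$ over the maximal blocks $b\subseteq\Gamma$, and only invariant $b$ contribute to the trace. If $b\ne\Gamma$, its contribution does not depend on whether $J$ contains a given orbit outside $b$, so it cancels.

\subsection{Genus at least two}
In this subsection $g\ge2$, and $T$ denotes either $T^*$ or $T_*$. The tautological ring is graded by codimension or by dimension accordingly. Write $\zeta_C(z)$ for the zeta function of a curve $C$.

\begin{lem}\label{lem:zeta}
Let $C$ be a stable marked curve over $\F_q$, possibly disconnected. Let $C[j]$ be the fiber over $C$ of the map forgetting $j$ additional points, and put
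\[
\mu_j(C)=\frac1{j!}\sum_{\tau\in S_j}\sgn(\tau)\,\#C[j]^{\tau\Fr}.
\]
Then $\sum_j(-z)^j\mu_j(C)=1/\zeta_C(z)$.
\end{lem}

\begin{proof}
Group the fixed points by their image in $\mathrm{Sym}^j(C)(\F_q)$. Over a tuple in $C^j$ with multiplicities $j_y$, the fiber of $C[j]$ is a product of varieties $\Mbar_{0,j_y+1}$ and $\Mbar_{0,j_y+2}$. The contribution of the corresponding divisor is a trace on the part of the cohomology of this product that is sign-isotypic for $\prod_yS_{j_y}$. By \eqref{eq:nosign}, it vanishes if some $j_y\ge2$. A reduced divisor consisting of $i$ closed points contributes $(-1)^{j-i}$. Now compare with the Euler product of $\zeta_C$.
\end{proof}

For $\alpha\in S_m$, define
\[
Z_{h,m}(\alpha;z,t)=\sum_{j\ge0}(-z)^j\cdot\bigl(\text{graded trace of $\alpha$ on }R^*(\Mbar_{h,m+j})^\sgn\bigr),
\]
where the sign refers to $S_j$.

\begin{lem}\label{lem:vertex}
We have $Z_{h,m}(\alpha;z,t)=(1-z)\,Y_{h,m}(\alpha;z,t)$, where $Y_{h,m}$ is a polynomial in $z$ and $t$ with $Y_{h,m}(\alpha;z,0)=1$. Moreover
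\[
Y_{0,m}(1;z,q)=\sum_{C\in\Mbar_{0,m}(\F_q)}(1-qz)^{c(C)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:nosign}, $Z_{h,m}$ is a polynomial. For one of the additional labels $i$, let $\pi_i$ forget $i$. Let $\omega_i$ be the pullback of $\psi_i/(2h-2+m)$ from the copy of $\Mbar_{h,m+1}$ that remembers no other additional label. Define operators of degree zero by
\[
(u_i,d_i)=(\pi_i^*,\ \pi_{i*}\omega_i)\quad\text{if }T=T^*,\qquad(u_i,d_i)=(\omega_i\pi_i^*,\ \pi_{i*})\quad\text{if }T=T_*.
\]
Then $d_iu_i=1$, and operators with different labels commute.

The commuting idempotents $u_id_i$ split $R^*(\Mbar_{h,m+j})$ into summands $R'_I$ indexed by the subsets $I$ of the additional labels. Here $R'_I$ is the common kernel of the $d_i$ on $R^*(\Mbar_{h,m+|I|})$, and permutations of the additional labels outside $I$ act trivially on it. Only $|I|=j$ and $|I|=j-1$ contribute to the sign-isotypic part. Each $(R'_I)^\sgn$ thus contributes for two consecutive values of $j$, which gives the factor $1-z$.

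The degree zero part of $R^*(\Mbar_{h,m+j})$ is the trivial representation, so $Z_{h,m}(\alpha;z,0)=1-z$. In genus zero both gradings compute the number of points, and $1/\zeta_C=(1-z)(1-qz)^{c(C)}$. So the last formula follows from Lemma \ref{lem:zeta}.
\end{proof}

For a stable graph $\Gamma$ without legs and $\alpha\in\Aut(\Gamma)$, put
\[
Y_{\Gamma,\alpha}(z,t)=\prod_vY_{g(v),\val(v)}(\alpha^{d_v};z^{d_v},t^{d_v}).
\]
The product is over representatives $v$ of the orbits of $\alpha$ on vertices, and $d_v$ is the size of the orbit.

\begin{prop}\label{prop:graphsum}
The function $w\mu_r$ on $\Mbar_g$ comes from an expression involving no powers of $\LL$. The polynomials $\Phi_r(t):=-T(w\mu_r)$ satisfy
\begin{equation}\label{eq:graphsum}
\sum_{r\ge0}(-z)^r\Phi_r(t)=-\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{\alpha\in\Aut\Gamma}\beta(\Gamma,\alpha)\,\frac{(1-z)\,Y_{\Gamma,\alpha}(z,t)}{\det(1-z\alpha\mid H_1(\Gamma))},
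\end{equation}
where $\Gamma$ runs over the stable graphs of genus $g$ without legs that are blocks.
\end{prop}

\begin{proof}
Let $C\in\Mbar_g(\F_q)$ have dual graph $G$. A point of $\Mbar_\Gamma$ over $C$ is a set $J$ of edges of $G$ together with an isomorphism $G/J\cong\Gamma$. So \eqref{eq:beta} says that
\begin{equation}\label{eq:w}
w=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_\alpha\beta(\Gamma,\alpha)\,[\Mbar_\Gamma,\alpha]
\end{equation}
as functions.

A fixed point of $\alpha\Fr$ over $C$ determines a partial normalization $\tilde C$ defined over $\F_q$. Let $\mathsf C_\bullet(\Gamma)$ be the cellular chain complex of $\Gamma$. Comparing Euler factors at the normalized nodes gives
\[
\zeta_C(z)=\zeta_{\tilde C}(z)\det\bigl(1-z\alpha\mid\mathsf C_1(\Gamma)\bigr).
\]
Let $\Mbar_{\Gamma,j}$ be the space obtained by distributing $j$ labeled legs over the vertices of $\Gamma$ in all possible ways. Applying Lemma \ref{lem:zeta} to $C$ and to $\tilde C$, we get an identity of functions
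\[
[\Mbar_\Gamma,\alpha]\cdot\sum_r(-z)^r\mu_r=\frac{\sum_j(-z)^j[\Mbar_{\Gamma,j},\alpha]^\sgn}{\det(1-z\alpha\mid\mathsf C_1(\Gamma))}.
\]
Together with \eqref{eq:w}, this proves the first claim.

The vector space $\bigoplus_jR^*(\Mbar_{\Gamma,j})^\sgn$ is the tensor product of the corresponding vector spaces at the vertices. The automorphism $\alpha$ permutes the factors with the Koszul sign rule for the parity of $j$. So $T$ of the numerator is a supertrace on a tensor product, namely
\[
\prod_vZ_{g(v),\val(v)}(\alpha^{d_v};z^{d_v},t^{d_v})=\det\bigl(1-z\alpha\mid\mathsf C_0(\Gamma)\bigr)\,Y_{\Gamma,\alpha}(z,t).
\]
The ratio of the determinants on $\mathsf C_0$ and $\mathsf C_1$ is $(1-z)/\det(1-z\alpha\mid H_1(\Gamma))$.
\end{proof}

\begin{prop}\label{prop:traceformula}
Suppose $r\ge2g+2$ and $p>r+6g-5-2i$. Then the coefficient of $t^{N+i}$ in $T([\Mbar_{g,r+N},\sigma]^\sgn)$ is the coefficient of $t^i$ in $\Phi_r(t)$.
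\end{prop}

\begin{proof}
Sum Lemma \ref{lem:cycle} over the fixed points of $\tau\Fr$ in a fiber of $\Mbar_{g,r}\to\Mbar_g$, and average over $\tau$ against $\sgn$. Neither $w$ nor $\eta$ changes when we forget the marked points and stabilize. We obtain
\begin{equation}\label{eq:key}
[\Mbar_{g,r+N},\sigma]^\sgn+q^Nw\mu_r-\xi_0=\eta\mu_r,
\end{equation}
where $\xi_0$ is a $\Q[\LL]$-linear combination of expressions $[X,\alpha]^\sgn$ with $X$ in \eqref{eq:short}. Since $r>(r+2g+1)/2$, \eqref{eq:length} gives $T(\xi_0)=0$.

A curve $C$ with $\delta$ nodes has at most $\delta+1$ components. So $1/\zeta_C$ has at most $\delta+1$ reciprocal zeros of absolute value $q$. Its other reciprocal zeros and poles have absolute value at most $q^{1/2}$. Hence $\mu_r(C)=O(q^{(r+1+\delta)/2})$. Theorem \ref{thm:count} applies to the left side of \eqref{eq:key} with
\[
D=N-\frac p2+\frac{r+1}2+3g-3,
\]
and the hypothesis on $p$ says that $N+i>D$.
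\end{proof}

The polynomials $Y_{h,m}$ are unknown in general. However, the leading term of $\Phi_r$ involves only those of genus zero.

\begin{prop}\label{prop:asymptotic}
As $r\to\infty$, we have, coefficient by coefficient,
\[
\Phi_r(t)=\frac{r^{g-1}}{(g-1)!\,(g+1)!}\prod_{i=1}^{g-1}(t^2-i)+O(r^{g-2}).
\]
\end{prop}

\begin{proof}
The right side of \eqref{eq:graphsum} is a rational function of $z$ with poles at roots of unity. A summand can have a pole of order $g$ only if $b_1(\Gamma)=g$ and $\alpha$ acts on $H_1(\Gamma)$ by a scalar. Because of the factor $1-z$, the scalar must be $-1$. All other poles have order less than $g$. So it suffices to show that the coefficient of $(1+z)^{-g}$ is $\frac1{(g+1)!}\prod_{i=1}^{g-1}(t^2-i)$.

\medskip
\noindent\textbf{The graphs that contribute.} Let $\Gamma$ be a block with $b_1(\Gamma)=g$, and let $\alpha$ act by $-1$ on $H_1(\Gamma)$. All vertices have genus zero, hence valence at least three. By the Lefschetz formula, the fixed locus of $\alpha^2$ has Euler characteristic $1-g$. It therefore contains every cycle, so $\alpha^2=1$.

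The quotient $\Theta=\Gamma/\alpha$ has $H_1(\Theta,\Q)=0$, so it is a tree. A fixed point of $\alpha$ must lie over a leaf of $\Theta$, since otherwise it would disconnect $\Gamma$. Conversely, a point over a leaf has valence at most two, so it is not a vertex. It is thus the midpoint of an edge reversed by $\alpha$.

It follows that $\Theta$ is a stable genus zero tree with $g+1$ legs. The graph $\Gamma$ consists of two copies of $\Theta$ joined along their legs, and $\alpha$ exchanges the copies. The pair $(\Gamma,\alpha)$ has twice as many automorphisms as the unlabeled tree $\Theta$. So we may sum over trees with labeled legs, each with weight $1/(2(g+1)!)$.

\medskip
\noindent\textbf{The value of $\beta$.} An invariant set of edges of $\Gamma$ is a set $J$ of edges and legs of $\Theta$. Let $K$ range over the components of the subgraph of $\Theta$ formed by $J$ and all vertices, and let $l(K)$ be the number of legs in $K$. The corresponding subgraph of $\Gamma$ has first Betti number
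\[
\sum_K\bigl(l(K)-1\bigr)+\#\{K:l(K)=0\},
\]
and $\beta(\Gamma,\alpha)$ is the sum of these numbers with signs $(-1)^{|J|}$.

The first term equals $|J|$ minus the number of vertices of $\Theta$, so it cancels. For the second, fix a subtree $K$. Requiring $K$ to be a component without legs prescribes $J$ on the edges and legs that meet $K$. The signed sum over the remaining choices vanishes unless every edge and leg meets $K$. By stability, this means that $K$ contains every vertex. Hence $\beta(\Gamma,\alpha)=(-1)^{|E(\Theta)|}$.

\medskip
\noindent\textbf{The sum over trees.} We have $Y_{\Gamma,\alpha}(-1,t)=\prod_{v\in\Theta}Y_{0,\val(v)}(1;1,t^2)$. By Lemma \ref{lem:vertex}, its value at $t^2=q$ is the sum of $(1-q)^{c(C)}$ over the $\F_q$-points of the closed stratum $\Mbar_\Theta\subseteq\Mbar_{0,g+1}$. By inclusion-exclusion, only smooth curves survive in the signed sum over $\Theta$. Since $\#\M_{0,g+1}(\F_q)=\prod_{i=2}^{g-1}(q-i)$, we get
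\[
\sum_\Theta(-1)^{|E(\Theta)|}\,Y_{\Gamma,\alpha}(-1,t)=(1-t^2)\prod_{i=2}^{g-1}(t^2-i).
\]
Multiplying by the value $-2$ of $-(1-z)$ and by the weight $1/(2(g+1)!)$ gives the required coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(2)]
The coefficient of $t^{2g-4}$ in $\prod_{i=1}^{g-1}(t^2-i)$ is $-\binom g2$. By Proposition \ref{prop:asymptotic}, there is $r_0\ge2g+2$ such that the coefficient of $t^{2g-4}$ in $\Phi_r$ is negative for all $r\ge r_0$, for both choices of $T$. Put $k_0(g)=r_0+g+1$.

Given $k$ and $n$ as in the theorem, let $r=k-g-1$ and $N=n-r$. Then $p>k+2g=r+3g+1$. This implies \eqref{eq:rough}, and also the hypothesis of Proposition \ref{prop:traceformula} for $i=2g-4$. We have $N+2g-4=\dim\Mbar_{g,n}-k$. Taking $T=T^*$ and then $T=T_*$, we find that $\sigma$ has negative trace on $R_k(\Mbar_{g,n})^\sgn$ and on $R^k(\Mbar_{g,n})^\sgn$. Now apply Lemma \ref{lem:test}.
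\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(3)]
Let $g=2$. We compute $\Phi_r(0)$ from \eqref{eq:graphsum}, using $Y_{\Gamma,\alpha}(z,0)=1$. There are two blocks.

The first is a loop at a vertex of genus one. Its two automorphisms act on $H_1$ by $\varepsilon=\pm1$, and $\beta=\varepsilon$. It contributes
\[
-\frac{1-z}2\Bigl(\frac1{1-z}-\frac1{1+z}\Bigr)=-\frac z{1+z}.
\]

The second has two vertices joined by three edges. An automorphism is a pair $(\pi,\varepsilon)\in S_3\times\{\pm1\}$, and it acts on $H_1=\Std$ by $\varepsilon\pi$. For nonempty $J$, its trace on $H_1(J)$ is $\varepsilon(|J^\pi|-1)$. The terms $|J^\pi|$ cancel in the alternating sum, so $\beta=-\varepsilon$. By Molien's formula this graph contributes
\[
\frac{1-z}{2(1-z^2)}\Bigl(\frac1{1-z^3}-\frac1{1+z^3}\Bigr)=\frac{z^3}{(1+z)(1-z^6)}.
\]
Adding the two contributions and replacing $z$ by $-z$, we obtain
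\[
\Phi_r(0)=1-\Bigl\lfloor\frac{r+3}6\Bigr\rfloor\qquad(r\ge1).
\]
This is negative for $r\ge9$, so we may take $r_0=9$ and $k_0(2)=12$.

Now let $12\le k\le21$, so that $9\le r\le18$. By Theorem \ref{thm:low}, all even cohomology of the spaces \eqref{eq:short} is tautological. (In a product of two genus one factors, one factor has at most ten marked points, and so has no odd cohomology.) Thus $T^H(\xi_0)=0$ in \eqref{eq:key}. The expression for $w\mu_r$ involves no powers of $\LL$, so $T^H(w\mu_r)$ and $T^*(w\mu_r)$ have the same constant term. Applying Theorem \ref{thm:count} to \eqref{eq:key} with $T^H$, we see that $\sigma$ has trace $\Phi_r(0)<0$ on $H^{2N}(\Mbar_{2,n})^\sgn\cong H_{2k}(\Mbar_{2,n})^\sgn$. Lemma \ref{lem:test} completes the proof.
\end{proof}

\subsection{Genus one}
Here all even cohomology is tautological, so we can count points globally and do not need Theorem \ref{thm:count}.

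\begin{prop}\label{prop:genusone}
Suppose $p>2r$. Then $H^{2N}(\Mbar_{1,r+N},\Q)^{[\sigma]}$ and $\bigoplus_{i\text{ odd}}\bigwedge^i\Std$ have the same multiplicity at each irreducible of length greater than $(r+3)/2$.
\end{prop}

\begin{proof}
Let $\chi$ be the character of such an irreducible. Sum Lemma \ref{lem:cycle} over all fixed points $C$ of $\tau\Fr$ on $\Mbar_{1,r}$, with weights $1/|\Aut C|$, and average over $\tau$ against $\chi$. By the trace formula, the result is an identity between linear combinations of powers of Frobenius eigenvalues, up to the term coming from $\eta$. That term is $O(q^{N-p/2+r})=o(q^N)$. So we may compare the coefficients of the eigenvalue $q^N$.

On the left we get the multiplicity of $\chi$ in $H^{2N}(\Mbar_{1,r+N})^{[\sigma]}$. By Theorem \ref{thm:low} and \eqref{eq:length}, the short function contributes only eigenvalues of odd weight. It remains to study the main term. As in \eqref{eq:w},
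\begin{equation}\label{eq:necklace}
\sum_C\frac{w(C)}{|\Aut C|}=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_\alpha\beta(\Gamma,\alpha)\,\#\Mbar_\Gamma^{\alpha\Fr}.
\end{equation}
Here $\Gamma$ runs over stable graphs of genus one with $r$ labeled legs, and $\alpha$ runs over the automorphisms that permute the legs by $\tau$.

Only blocks contribute. These are the \emph{necklaces}: cycles of genus zero vertices, each carrying at least one leg. For a necklace with edge set $E$, we have $\beta(\Gamma,\alpha)=(-1)^{|E/\alpha|-1}\varepsilon(\alpha)$, where $\varepsilon(\alpha)=\pm1$ is the action on $H_1(\Gamma)$. Also $\#\Mbar_\Gamma^{\alpha\Fr}$ is a polynomial in $q$ with constant term $1$. So \eqref{eq:necklace} is a polynomial in $q$, and we need its constant term.

Consider the torus $(\R/\Z)^r/(\R/\Z)$ of $r$ labeled points on a circle, up to rotation. (Compare the tropical computation in \cite{CGP}.) It has one cell for each oriented necklace. This cell is the open simplex of possible edge lengths. An automorphism $\alpha$ as above exists with $\varepsilon(\alpha)=\pm1$ exactly when $\pm\tau$ preserves the cell, and it is then unique. In that case the cell contributes $(-1)^{|E/\alpha|-1}$ to the Lefschetz number of $\pm\tau$.

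The first cohomology of the torus is $\Std$, and every necklace has two orientations. So the constant term of \eqref{eq:necklace} is
\[
\tfrac12\bigl(\det(1-\tau\mid\Std)-\det(1+\tau\mid\Std)\bigr)=-\sum_{i\text{ odd}}\tr\bigl(\tau\mid\textstyle\bigwedge^i\Std\bigr).
\]
The main term is $-q^N$ times \eqref{eq:necklace}, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(1)]
Take $r=k$ and $N=n-k$. Then $p>2r$, and $H_{2k}(\Mbar_{1,n},\Q)\cong H^{2N}(\Mbar_{1,n},\Q)$. If this were a permutation representation, then Lemma \ref{lem:test} and Proposition \ref{prop:genusone} would contradict Lemma \ref{lem:hooks}.
\end{proof}

\section{Two further questions}\label{sec:questions}

The condition on prime factors in Theorem \ref{thm:strong} comes from using a single long cycle. With several long cycles, further terms enter the count, and we have not determined their total sign.

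\begin{question}
Fix $g\ge1$ and a large $k$. Does $R_k(\Mbar_{g,n})$ fail to be a permutation representation for all sufficiently large $n$?
\end{question}

Theorem \ref{thm:count} applies to the full even cohomology in every genus. The bound \eqref{eq:length} does not, so the term $\xi_0$ in \eqref{eq:key} can no longer be discarded.

\begin{question}
For each $g\ge3$, are there $n$ and $k$ such that $H_{2k}(\Mbar_{g,n},\Q)$ is not a permutation representation?
\end{question}

\end{document}
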